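\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\vskip 0.3cm}

\begin{document}
\title{\bf A short construction of curved fronts for bistable reaction-diffusion equations in spatially periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Guo, Li, Liu and Wang on the existence of V-shaped fronts for spatially periodic bistable equations. The hypotheses and the conclusion are unchanged. Earlier proofs bend a pulsating front along a curve, and so have to differentiate its profile twice with respect to the direction. Here the supersolution is a minimum of straight pulsating fronts, each used in one vertical strip. This requires only Lipschitz dependence on the direction in the uniform norm, which is derived from the Harnack inequality.
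\vskip 0.1cm
\noindent\textit{Keywords. Curved front; Pulsating front; Bistable reaction; Periodic medium; Supersolution.}
\end{abstract}

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{eq}
u_t-\Delta u=f(z,u),\qquad t\in\R,\quad z=(x,y)\in\R^2,
\end{equation}
in the setting of Guo, Li, Liu and Wang \cite{GLLW}. Their assumptions on the reaction term are the following.
\begin{itemize}
\item[(F1)] $f$ is continuous, H\"older continuous in $z$ uniformly for $u\in[0,1]$, and $C^2$ in $u$ uniformly in $z$, and $f_u$, $f_{uu}$ are Lipschitz continuous in $u$.
\item[(F2)] $f$ has period $L_1>0$ in $x$ and period $L_2>0$ in $y$. We write $\T^2=[0,L_1]\times[0,L_2]$.
\item[(F3)] $f(z,0)=f(z,1)=0$, and for some $\lambda>0$ and $\sigma\in(0,1/2)$,
\begin{equation}\label{stable}
f_u(z,u)\le-\lambda\quad\hbox{whenever $u\le\sigma$ or $u\ge1-\sigma$}.
\end{equation}
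\end{itemize}
As usual, $f$ is extended beyond $0\le u\le1$ so that \eqref{stable} remains true and $M:=\sup|f_u|$ is finite.

In a homogeneous medium, planar bistable fronts were studied by Fife and McLeod \cite{FM}, and V-shaped fronts were obtained by Ninomiya and Taniguchi \cite{NT} and by Hamel, Monneau and Roquejoffre \cite{HMR}. In a periodic medium, planar fronts give way to pulsating fronts \cite{BH0,X}.

\begin{definition}
A pulsating front in the direction $e\in\mathbb{S}^1$ with speed $c_e$ is a classical entire solution of \eqref{eq} of the form $U_e(z\cdot e-c_et,z)$, where $U_e(\xi,z)$ has the periods of $f$ in $z$, and $U_e(-\infty,z)=1$, $U_e(+\infty,z)=0$ uniformly in $z$.
\end{definition}

Such fronts exist in many media \cite{D,GR,X} but not in all \cite{Z}. Following \cite{GLLW}, we suppose throughout that
\begin{itemize}
\item[(H1)] $\int_{\T^2\times[0,1]}f(z,u)\,dz\,du>0$,
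\item[(H2)] a pulsating front with $c_e\neq0$ exists in each direction $e$.
\end{itemize}
(The case of a negative integral is reduced in \cite{GLLW} to this one by the change $u\mapsto1-u$.) It is known \cite{BH,D,G} that the speed is then unique, that the profile is unique up to shifts in $\xi$, and that
\begin{equation}\label{known}
c_e>0,\qquad 0<U_e<1,\qquad \partial_\xi U_e<0.
\end{equation}
The shift is fixed by $U_e(0,0)=1/2$. For $e=(\cos\theta,\sin\theta)$ we write $U_\theta$ and $c_\theta$, and we set
$$U^-_{\alpha\beta}(t,z)=\max\big\{U_\alpha(x\cos\alpha+y\sin\alpha-c_\alpha t,z),\ U_\beta(x\cos\beta+y\sin\beta-c_\beta t,z)\big\}.$$
Our purpose is to give a short proof of the main result of \cite{GLLW}.

\begin{theorem}[{\cite[Theorem 1.2]{GLLW}}]\label{main}
Put $g(\theta)=c_\theta/\sin\theta$. Suppose that $0<\alpha<\beta<\pi$ satisfy
\begin{equation}\label{angle}
c_{\alpha\beta}:=g(\alpha)=g(\beta)>g(\theta)\ \hbox{ for all }\theta\in(\alpha,\beta),\qquad g'(\alpha)<0<g'(\beta).
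\end{equation}
Then \eqref{eq} has an entire solution $V$ with $V_t>0$ in $\R\times\R^2$ and
\begin{equation}\label{limit}
\lim_{R\to+\infty}\ \sup_{x^2+(y-c_{\alpha\beta}t)^2>R^2}\big|V(t,z)-U^-_{\alpha\beta}(t,z)\big|=0.
\end{equation}
\end{theorem}

Since $U^-_{\alpha\beta}$ is a subsolution, the problem is to find a supersolution above it and close to it at infinity. The one in \cite{GLLW} is built on $U_{e(x)}$, where $e(x)$ is the normal to a convex curve. To apply the Laplacian to it, one needs two Fr\'echet derivatives of $e\mapsto U_e$. These come from Guo's analysis \cite{G} of a degenerate linearized operator, which is repeated in \cite{GLLW} with a weight to get exponential decay of the first derivative. A sliding argument in $\R\times\R^2$ then orders the two barriers. The extension to higher dimensions by Guo and H.~Wang \cite{GW} takes the same route. For V-shaped initial data, the recent work \cite{GHR} locates the level sets up to an error $o(t)$, which is too coarse for \eqref{limit}.

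We do not bend the fronts. In each strip $|x-j|\le1$, $j\in\Z$, we place one straight front along a tangent to the curve, and add a small multiple of $\cosh(\sqrt\lambda(x-j))$. The added term is larger on the edges of the strip than in the middle. Each piece therefore exceeds its neighbours on its own edges, and the minimum of the pieces is a supersolution. Different profiles are compared only through their values, so derivatives with respect to $e$ and decay rates play no role. Apart from \eqref{known}, the proof uses only the Schauder estimates, the maximum principles and the Harnack inequality.

\begin{remark}{\rm
Several ingredients are borrowed. The use of a slowly turning convex curve with a small localized correction, and the final limiting argument, come from \cite{NT,GLLW}. Curves defined by sums of exponentials appear in \cite{GW,GKW}. Treating the transition zone and the two stable zones separately goes back to \cite{FM}, and patching supersolutions by minima is classical. Lemma~\ref{lip} asserts much less regularity than is established in \cite{G}; we prove it directly, starting from a contact argument in the spirit of the sliding method \cite{BN}.}
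\end{remark}

The paper is arranged as follows. Section~2.1 contains a maximum principle and the Lipschitz estimate. Section~2.2 contains the supersolution and the proof of Theorem~\ref{main}.

\section{Existence of curved fronts}
We label a front by the slope $p=-\cot\theta$ of its interface. Let $a=-\cot\alpha$, $b=-\cot\beta$, $d=b-a>0$ and $c=c_{\alpha\beta}$. For $p=-\cot\theta\in[a,b]$, put
$$G(p)=g(\theta),\qquad \Phi_p(s,z)=U_\theta(-s\sin\theta,z),\qquad u_p(t,z)=\Phi_p(G(p)t+px-y,z).$$
Then $u_p$ is the pulsating front with angle $\theta$, $G(a)=G(b)=c$ and $U^-_{\alpha\beta}=\max\{u_a,u_b\}$. The profile $\Phi_p$ goes from $0$ at $s=-\infty$ to $1$ at $s=+\infty$, with $\partial_s\Phi_p>0$ and $\Phi_p(0,0)=1/2$. It solves
\begin{equation}\label{profile}
\cL_p\Phi_p=f(z,\Phi_p),\qquad \cL_p:=G(p)\partial_s-(\partial_x+p\partial_s)^2-(\partial_y-\partial_s)^2.
\end{equation}
Note that $\cL_pZ\ge0$ at any local maximum of a $C^2$ function $Z(s,z)$.

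\subsection{Preliminaries}
We first record two standard facts; see \cite{AS,L}. By (F1) and interpolation, $f_u$ is H\"older continuous in $z$. The Schauder estimates thus apply to any entire solution $0\le u\le1$ of \eqref{eq} and to its difference quotients in $t$. They show that $u_t$ is a classical solution of the linearized equation, and that $u_t$, $u_{tt}$ and $\nabla u_t$ are continuous and bounded in terms of $f$ alone. Hence $\Phi_p\in C^2$ and
\begin{equation}\label{schauder}
|\partial_s\Phi_p|+|\partial_s^2\Phi_p|+|\partial_x\partial_s\Phi_p|\le A,
\end{equation}
where $A$ depends only on $f$, $a$, $b$ and a positive lower bound for $G(p)$. Secondly, the Harnack inequality states that if $v>0$ and $|v_t-\Delta v|\le Bv$ in $\R\times\R^2$, then
\begin{equation}\label{harnack}
v(t,z)\le C(B,T)\,v(t',z')\quad\hbox{whenever $1\le t'-t\le T$ and $|z'-z|\le T$}.
\end{equation}

Since our supersolution has corners, we use the weak maximum principle in the following form.

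\begin{lemma}\label{mp}
Let $\mu\in\R$ and $N\ge0$. Let $v$ be bounded and continuous in $[t_0,+\infty)\times\R^2$, with $v(t_0,\cdot)\le N$. Suppose that for each point $P$ with $t>t_0$ and $v(P)>0$, there is a $C^{1,2}$ function $\tilde v$ such that $\tilde v\le v$ near $P$, $\tilde v(P)=v(P)$, and $\tilde v_t-\Delta\tilde v\le\mu\tilde v$ at $P$. Then $v\le Ne^{\mu(t-t_0)}$.
\end{lemma}

\begin{proof}
Otherwise, for some $T>t_0$ and some small $\nu>0$, the function $e^{-\mu(t-t_0)}v-\nu(|z|^2+5(t-t_0))$ has a maximum larger than $N$ in $[t_0,T]\times\R^2$. It is attained at a point $P$ with $t>t_0$ and $v(P)>0$, which remains a local maximum when $v$ is replaced by $\tilde v$. Applying $\partial_t-\Delta$ at $P$ gives $0\le-5\nu+4\nu$, a contradiction.
\end{proof}

The next lemma is all we need about the dependence of the fronts on the direction.

\begin{lemma}\label{lip}
There is $K>0$ such that, for all $p,r\in[a,b]$, $s,s'\in\R$ and $z\in\R^2$,
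\begin{equation}\label{lipschitz}
|G(p)-G(r)|\le K|p-r|,\qquad |\Phi_p(s,z)-\Phi_r(s',z)|\le K\big(|p-r|+|s-s'|\big).
\end{equation}
Moreover, the limits of $\Phi_p(s,z)$ as $s\to\pm\infty$ are uniform in $(p,z)$, and for every $S>0$,
$$k(S):=\inf\{\partial_s\Phi_p(s,z);\ p\in[a,b],\ |s|\le S,\ z\in\R^2\}>0.$$
\end{lemma}

\begin{proof}
Fix $p\in[a,b]$. Choose $S>0$ and then $k>0$ such that
\begin{gather}
\Phi_p\le\sigma/2\ \hbox{ for }s\le-S,\qquad \Phi_p\ge1-\sigma/2\ \hbox{ for }s\ge S,\label{tails}\\
\partial_s\Phi_p\ge k\ \hbox{ for }|s|\le S,\qquad k\le G(p)\le1/k.\label{core}
\end{gather}
Let $r\in[a,b]$ with $\delta:=|r-p|>0$ small. In Steps 1--3, the constants $C_0$, $C$ and the required smallness of $\delta$ depend only on $f$, $a$, $b$, $S$ and $k$.

For a shift $\tau\in\R$, let $D(s,z)=\Phi_p(s,z)-\Phi_r(s+\tau,z)$. This function is periodic in $z$ and tends to $0$ uniformly as $|s|\to\infty$. By \eqref{profile},
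\begin{equation}\label{D}
\cL_rD=mD+\gamma\,\partial_s\Phi_p+E,
\end{equation}
where
$$m=\int_0^1f_u(z,\Phi_p-\vartheta D)\,d\vartheta,\qquad\gamma=G(r)-G(p),\qquad E=(p-r)\big(2\partial_x\partial_s+(p+r)\partial_s^2\big)\Phi_p.$$
We have $|m|\le M$ and, by \eqref{schauder}, $|E|\le C_0\delta$ with $C_0>0$.

{\it Step 1: a contact point.} Choose $\eta\in\R$ with $|\eta|=2C_0\delta/\lambda$ and $\gamma\eta\le0$. For small $\delta$ we have $|\eta|\le\sigma/2$. The quantity $\sup(D/\eta)$ is continuous in $\tau$. It tends to $0$ at one end of the $\tau$-axis and to $1/|\eta|>1$ at the other. We fix $\tau$ so that it equals $1$. The supremum is attained at some $(s_0,z_0)\in\R\times\T^2$, and at this point \eqref{D} gives
$$0\le\cL_r(D/\eta)\le m-\frac{|\gamma|}{|\eta|}\,\partial_s\Phi_p+\frac\lambda2 .$$
If $|s_0|\ge S$, then \eqref{stable}, \eqref{tails} and $|D(s_0,z_0)|\le\sigma/2$ would give $m\le-\lambda$ there, which is impossible. So $|s_0|<S$, and the same inequality yields $k|\gamma|\le(M+\lambda/2)|\eta|$. Consequently,
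\begin{equation}\label{speed}
|G(r)-G(p)|\le C\delta\qquad\hbox{and}\qquad|\cL_rD-mD|\le C\delta\ \hbox{ in }\R\times\R^2.
\end{equation}
In particular, $k/2\le G(r)\le2/k$ for small $\delta$.

{\it Step 2: the region $|s|\le S$.} Let $Z=2-D/\eta$. Then $Z\ge1=Z(s_0,z_0)$ and $|D/\eta|\le Z$, so \eqref{speed} gives $|\cL_rZ|\le CZ$. Thus \eqref{harnack} applies to $v(t,z)=Z(G(r)t+rx-y,z)$. For $|s|\le S$ and $z\in\T^2$ we have $Z(s,z)=v(t,z)$ with some $|t|\le C$. In particular $v(t_0,z_0)=1$ with some $|t_0|\le C$. Now $v$ is invariant under the translation $(t,x,y)\mapsto(t+L_2/G(r),x,y+L_2)$. A bounded number of these translations takes $(t_0,z_0)$ to a point $(t',z')$ with $1\le t'-t\le C$ and $|z'-z|\le C$. Hence $Z(s,z)\le Cv(t',z')=C$, and
\begin{equation}\label{Dcore}
|D|\le|\eta|Z\le C\delta\quad\hbox{for }|s|\le S.
\end{equation}

{\it Step 3: the region $|s|\ge S$ and the shift.} For small $\delta$, \eqref{Dcore} gives $|D|\le\sigma/2$ at $s=\pm S$. By \eqref{tails} and monotonicity, $\Phi_r(s+\tau,z)$ is at most $\sigma$ for $s\le-S$ and at least $1-\sigma$ for $s\ge S$. So $m\le-\lambda$ for $|s|\ge S$. If the maximum of $|D|$ is attained in this region, then \eqref{speed} gives $0\le-\lambda|D|+C\delta$ at that point. Together with \eqref{Dcore}, this shows that $\|D\|_\infty\le C\delta$. Next, since $\Phi_r(0,0)=\Phi_p(0,0)$,
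$$k\min\{|\tau|,S\}\le|\Phi_p(-\tau,0)-\Phi_p(0,0)|=|D(-\tau,0)|\le C\delta .$$
So $|\tau|\le C\delta$ for small $\delta$. As $\|\Phi_p-\Phi_r\|_\infty\le\|D\|_\infty+A|\tau|$, we have proved that
\begin{equation}\label{local}
|G(p)-G(r)|+\|\Phi_p-\Phi_r\|_\infty\le C|p-r|\quad\hbox{for small }|p-r|.
\end{equation}

{\it Step 4: uniformity in $p$.} Since $p$ was arbitrary, \eqref{local} shows that $p\mapsto(G(p),\Phi_p)$ is continuous from the compact interval $[a,b]$ into $(0,+\infty)\times L^\infty$. Hence $G$ and $1/G$ are bounded, \eqref{schauder} holds with a single $A$, and the limits as $s\to\pm\infty$ are uniform in $p$. The inequality $\|\partial_s\phi\|_\infty^2\le4\|\phi\|_\infty\|\partial_s^2\phi\|_\infty$, applied to $\phi=\Phi_p-\Phi_r$, shows that $\partial_s\Phi_p(s,z)$ is continuous in $(p,s,z)$. It is positive and periodic in $z$, so $k(S)>0$ for every $S$. One pair $(S,k)$ therefore satisfies \eqref{tails}--\eqref{core} for all $p$, and \eqref{local} is uniform in $p$. Subdividing $[a,b]$ and using \eqref{schauder}, we get \eqref{lipschitz}.
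\end{proof}

\subsection{Proof of Theorem~\ref{main}}
From now on, $S$ is fixed so that \eqref{tails} holds for all $p\in[a,b]$. By \eqref{angle} and Lemma~\ref{lip}, the quotient $(c-G(p))/((p-a)(b-p))$ is positive and continuous in $(a,b)$. Its limits at the endpoints, $-g'(\alpha)\sin^2\alpha/d$ and $g'(\beta)\sin^2\beta/d$, are positive too. So there is $\kappa>0$ such that
\begin{equation}\label{gap}
c-G(p)\ge\kappa(p-a)(b-p)\quad\hbox{for all }p\in[a,b].
\end{equation}

For $0<\varrho\le1/(2d)$, define
$$\psi(x)=\frac1\varrho\ln\big(e^{\varrho ax}+e^{\varrho bx}\big),\qquad q=(\psi'-a)(b-\psi').$$
Then $a<\psi'<b$, $0<q\le d^2$, $\psi''=\varrho q$ and $|q'|\le\varrho dq$. For $j\in\Z$, let $p_j=\psi'(j)$ and $q_j=q(j)$, and let $\ell_j(x)=\psi(j)+p_j(x-j)$ be the tangent at $j$. For $|x-j|\le1$, integration gives
\begin{equation}\label{near}
q(x)\le e^{\varrho d}q_j\le2q_j,\qquad|\psi'(x)-p_j|\le2\varrho q_j,\qquad|\psi(x)-\ell_j(x)|\le\varrho q_j.
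\end{equation}
With $\zeta=e^{\varrho dj}$, we have $\psi(j)-aj=\varrho^{-1}\ln(1+\zeta)$ and $p_j-a=d\zeta/(1+\zeta)$. The same formulas with $1/\zeta$ in place of $\zeta$ give $\psi(j)-bj$ and $b-p_j$. Since $\ln(1+\zeta)\ge\zeta/(1+\zeta)$ and $\varrho d\le1/2$, it follows that
\begin{equation}\label{above}
\ell_j(x)-ax\ge\frac{p_j-a}{2\varrho d},\qquad\ell_j(x)-bx\ge\frac{b-p_j}{2\varrho d}\qquad\hbox{for }|x-j|\le1.
\end{equation}

For $\varepsilon>0$ and $|x-j|\le1$, define
$$w_j(t,z)=\Phi_{p_j}\big(ct+\ell_j(x)-y,z\big)+\eta_j(x),\qquad\eta_j(x)=\varepsilon q_j\cosh\big(\sqrt\lambda\,(x-j)\big).$$
Thus $0<\eta_j\le\varepsilon\Lambda q_j\le\varepsilon\Lambda d^2$, where $\Lambda:=\cosh\sqrt\lambda>1$. Our supersolution is
$$U^+(t,z)=\min\{w_j(t,z);\ j\in\Z,\ |x-j|<1\}.$$
The minimum involves at most two functions. Since the strips $|x-j|<1$ are open, for each point $P$ there is an index $j$, called active at $P$, such that $U^+(P)=w_j(P)$ and $U^+\le w_j$ near $P$.

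\begin{lemma}\label{super}
For every sufficiently small $\varepsilon>0$, there is $\varrho>0$ such that
\begin{itemize}
\item[\rm(i)] each $w_j$ is a supersolution of \eqref{eq} in $|x-j|<1$;
\item[\rm(ii)] $U^+$ is continuous;
\item[\rm(iii)] $U^+\ge U^-_{\alpha\beta}$ in $\R\times\R^2$;
\item[\rm(iv)] $\displaystyle\lim_{R\to+\infty}\ \sup_{x^2+(y-ct)^2>R^2}\big(U^+-U^-_{\alpha\beta}\big)\le\varepsilon\Lambda d^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lip}, there is $S'\ge S$ such that $\Phi_p(S',z)\ge\Phi_a(S,z)$ for all $p$ and $z$. Take $\varepsilon$, and then $\varrho\le1/(2d)$, so small that
\begin{gather}
\varepsilon\Lambda d^2\le\sigma/2,\qquad\varepsilon\Lambda(\lambda+M)\le\kappa k(S),\label{eps}\\
3K\varrho<\varepsilon(\Lambda-e^{\varrho d}),\qquad2\varrho dK\le k(S').\label{rho}
\end{gather}

{\it Step 1: proof of (i).} Evaluate $\Phi=\Phi_{p_j}$ at $(s,z)$, where $s=ct+\ell_j(x)-y$. Since $\ell_j$ is affine with slope $p_j$ and $\eta_j''=\lambda\eta_j$, \eqref{profile} gives
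$$\partial_tw_j-\Delta w_j-f(z,w_j)=(c-G(p_j))\,\partial_s\Phi-\lambda\eta_j+f(z,\Phi)-f(z,\Phi+\eta_j).$$
If $|s|\ge S$, then $f(z,\Phi)-f(z,\Phi+\eta_j)\ge\lambda\eta_j$ by \eqref{stable}, \eqref{tails} and $\eta_j\le\sigma/2$, so the right-hand side is nonnegative. If $|s|\le S$, it is at least $\big(\kappa k(S)-\varepsilon\Lambda(\lambda+M)\big)q_j\ge0$, by \eqref{gap} and \eqref{eps}.

{\it Step 2: proof of (ii).} Let $i\in\Z$ and $j=i\pm1$. On the plane $x=i$ we have $\ell_i=\psi(i)$, $\eta_i=\varepsilon q_i$ and $\eta_j=\varepsilon\Lambda q_j$. There, by \eqref{lipschitz}, \eqref{near} and \eqref{rho},
\begin{align*}
w_j-w_i&\ge\varepsilon(\Lambda q_j-q_i)-K\big(|p_j-p_i|+|\ell_j(i)-\psi(i)|\big)\\
&\ge\big(\varepsilon(\Lambda-e^{\varrho d})-3K\varrho\big)q_j>0.
\end{align*}
So $U^+=w_i$ near every point of this plane. For $i<x<i+1$, the function $U^+=\min\{w_i,w_{i+1}\}$ is continuous as well.

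{\it Step 3: proof of (iii).} Now let $s=ct+ax-y$, so that $u_a=\Phi_a(s,z)$. For $|x-j|<1$, put $h=\ell_j(x)-ax$. Then $h>0$ by \eqref{above}, and $w_j\ge\Phi_{p_j}(s+h,z)$. Suppose first that $|s|\le S$. If $s+h\ge S'$, then $w_j\ge\Phi_a(S,z)\ge u_a$. If $s+h<S'$, then \eqref{lipschitz}, \eqref{above} and \eqref{rho} give
$$w_j\ge\Phi_{p_j}(s,z)+k(S')h\ge u_a-K(p_j-a)+k(S')\frac{p_j-a}{2\varrho d}\ge u_a.$$
Therefore, at a point $P$ where $v:=u_a-U^+$ is positive, either $s<-S$ and $U^+<u_a\le\sigma/2$, or $s>S$ and $1-\sigma/2\le U^+<u_a$. Let $j$ be active at $P$. In both cases, (i) and \eqref{stable} show that $\tilde v=u_a-w_j$ satisfies $\tilde v_t-\Delta\tilde v\le-\lambda\tilde v$ at $P$. Since $v\le1$, Lemma~\ref{mp} yields $v(t,z)\le e^{-\lambda(t-t_0)}$ for all $t_0<t$. Letting $t_0\to-\infty$, we obtain $u_a\le U^+$. The same argument, with the second inequality of \eqref{above} and with $S'$ chosen at the outset so that also $\Phi_p(S',z)\ge\Phi_b(S,z)$, gives $u_b\le U^+$.

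{\it Step 4: proof of (iv).} As $j\to-\infty$, we have $p_j\to a$, $q_j\to0$ and $\psi(j)-aj\to0$. By \eqref{lipschitz}, $U^+-u_a\to0$ as $x\to-\infty$, uniformly in $(t,y)$. Likewise $U^+-u_b\to0$ as $x\to+\infty$. So there is $X>0$ such that $U^+-U^-_{\alpha\beta}\le\varepsilon\Lambda d^2$ for $|x|\ge X$. Only finitely many strips meet the region $|x|\le X$. In this region, the functions $w_j-\eta_j$ and $U^-_{\alpha\beta}$ all tend uniformly to $0$ as $y-ct\to+\infty$, and to $1$ as $y-ct\to-\infty$. Since $\eta_j\le\varepsilon\Lambda d^2$, (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\in\mathbb{N}$, let $V_n$ solve \eqref{eq} for $t>-n$ with $V_n(-n,\cdot)=U^-_{\alpha\beta}(-n,\cdot)$. Comparison with the solutions $u_a$, $u_b$ and $1$ gives $U^-_{\alpha\beta}\le V_n\le1$, and hence $V_{n+1}\ge V_n$. By parabolic estimates, $V_n$ converges locally uniformly to an entire solution $V$, which does not depend on $\varepsilon$.

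Let $U^+$ be as in Lemma~\ref{super}. Apply Lemma~\ref{mp} to $v=V_n-U^+$, with $t_0=-n$, $N=0$, $\mu=M$ and $\tilde v=V_n-w_j$ for an active $j$. This gives $V_n\le U^+$, so that
$$U^-_{\alpha\beta}\le V\le U^+\quad\hbox{in }\R\times\R^2.$$
As $\varepsilon$ is arbitrarily small, Lemma~\ref{super}~(iv) implies \eqref{limit}.

It remains to show that $V_t>0$. For $\tau>0$, we have $V_n(-n+\tau,\cdot)\ge U^-_{\alpha\beta}(-n+\tau,\cdot)\ge V_n(-n,\cdot)$. By comparison, $V_n$ is nondecreasing in $t$. Thus $V_t$ is a nonnegative solution of the linearized equation. If it vanished at a point $(t_0,z_0)$, the strong maximum principle would give $V_t=0$ for all $t\le t_0$, and so $V(t,0)=V(t_0,0)>0$ for all $t\le t_0$. But $U^-_{\alpha\beta}(t,0)\to0$ as $t\to-\infty$, and then $V(t,0)\to0$ by \eqref{limit}. This contradiction ends the proof.
\end{proof}

\end{document}
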